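\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_+}
\newcommand{\diam}{\operatorname{diam}}

\title[Extreme scattering and weak mixing]{Extreme Scattering and a Complexity
Characterization of Weak Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We answer two questions about the scattering hierarchy in topological
dynamics.  First, we give an explicit binary subshift which is topologically
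ergodic and strongly scattering but not weakly mixing.  Strong scattering
therefore does not imply extreme scattering.  Second, we find a family of
sequences such that a system is weakly mixing exactly when every non-trivial
open cover has unbounded complexity along each of them.  Covers with three
members suffice.  No family gives such a characterization with covers of two
members, and no countable family gives one at all.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{system} $(X,T)$ we mean a continuous map $T$ of a nonempty compact
metric space $X$ onto itself.  Put $\N=\{1,2,\ldots\}$ and
$\Zp=\N\cup\{0\}$.  Given a finite open cover $\mathcal U$ of $X$ and an
infinite set $A=\{a_1<a_2<\cdots\}\subset\Zp$, the \emph{complexity}
$c_A(\mathcal U,n)$ is the number of members of
$\bigvee_{i=1}^nT^{-a_i}\mathcal U$ needed to cover $X$.  It is nondecreasing
in $n$.  A cover with no dense member is called \emph{non-trivial}.  The system
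is \emph{$A$-scattering} if
\[
 c_A(\mathcal U,n)\longrightarrow\infty
\]
for all non-trivial $\mathcal U$.  For a family $\mathcal F$ of infinite
subsets of $\Zp$, it is \emph{$\mathcal F$-scattering} if it is $A$-scattering
for all $A\in\mathcal F$.

A subset of $\Zp$ is \emph{thick} if it contains arbitrarily long intervals,
and \emph{syndetic} if it meets every thick set.  The system is
\emph{transitive} if the sets
\[
 N(U,V)=\{n\in\Zp:U\cap T^{-n}V\neq\varnothing\}
\]
are nonempty for all nonempty open $U,V\subset X$, and \emph{topologically
ergodic} if they are all syndetic.  An \emph{$E$-system} is a transitive system
carrying an invariant probability measure of full support.  Two systems are
\emph{weakly disjoint} if their product is transitive, and a system is
\emph{weakly mixing} if it is weakly disjoint from itself.

Blanchard, Host and Maass \cite{BHM} called the $\Zp$-scattering systems
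\emph{scattering}.  They proved that these are the systems weakly disjoint from
all minimal systems, and that a minimal system is scattering if and only if it
is weakly mixing.  Following Huang and Ye \cite{HY02}, a system is
\emph{strongly scattering} if it is weakly disjoint from all $E$-systems, and
\emph{extremely scattering} if it is weakly disjoint from all topologically
ergodic systems.  One has
\begin{align*}
 \text{weak mixing}&\Longrightarrow\text{extreme scattering}\\
 &\Longrightarrow\text{strong scattering}\Longrightarrow\text{scattering}.
\end{align*}
Akin and Glasner \cite{AG} showed that a scattering system need not be weakly
mixing, and \cite{HY02} contains an explicit strongly scattering system which
is not weakly mixing.

Huang and Ye \cite{HY} went on to describe several such properties by
complexity.  Scattering, strong scattering and mild mixing are equivalent to
$\mathcal F$-scattering, where $\mathcal F$ consists respectively of the
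piecewise syndetic sets, the sets of positive upper Banach density and the IP
sets; see also \cite{DA}.  The family of all infinite sets defines
full-scattering.  Recently Xu \cite{Xu} separated full-scattering from
$\Delta^*$-mixing and proved that it is preserved by products, and Zhang and
Zhou \cite{ZZ} characterized mixing of minimal systems along a set of times by
covers with two members.

Weak mixing is missing from this list.  It has descriptions by sequence entropy
and by independence \cite{HSY,HLY}, but there the sequence of times is chosen
after the system.  In the table of transitivity properties in the introduction
of \cite{Li}, the family for weak mixing is marked as unknown.  So is the
description of extreme scattering by return times, which would be supplied by
that of strong scattering if the two notions agreed.  Thus the work of Huang
and Ye leaves the following two questions, and we know of no earlier answer to
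either.

\begin{question}\label{ques:main}
\mbox{}\par
\begin{enumerate}
\item Does strong scattering imply extreme scattering?
\item Is there a family $\mathcal F$ such that weak mixing is equivalent to
$\mathcal F$-scattering?
\end{enumerate}
\end{question}

The answer to the first question is no.  A single system can serve both as the
example and as the topologically ergodic system against which it fails.

\begin{theorem}\label{thm:counterexample}
There is a subshift which is topologically ergodic and strongly scattering but
not weakly mixing.  In particular, it is not extremely scattering.
\end{theorem}

The answer to the second question is yes.  For $P\subset\N$, call a set
$Q\subset\Z$ a \emph{$P$-clique} if $b-a\in P$ whenever $a<b$ belong to $Q$.
Let $\mathcal C$ be the family of all $A\subset\Zp$ such that
\[
 \text{for every thick $P\subset\N$, the set $A$ contains arbitrarily large
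 finite $P$-cliques.}
\]

\begin{theorem}\label{thm:main}
For any system $(X,T)$ the following are equivalent.
\begin{enumerate}
\item $(X,T)$ is weakly mixing.
\item $(X,T)$ is $\mathcal C$-scattering.
\item $c_A(\mathcal U,n)\to\infty$ for every $A\in\mathcal C$ and every
non-trivial open cover $\mathcal U$ with at most three members.
\end{enumerate}
Moreover, an infinite set $A\subset\Zp$ belongs to $\mathcal C$ if and only if
every weakly mixing system is $A$-scattering.
\end{theorem}

So $\mathcal C$ is the largest family which characterizes weak mixing.
Scattering can be tested on the single sequence $\Zp$, and with covers of two
members \cite[Theorem~2.1]{HY}.  Neither reduction is available for weak
mixing, whichever family one uses.

\begin{theorem}\label{thm:sharp}
Let $\mathcal F$ be a family of infinite subsets of $\Zp$.
\begin{enumerate}
\item Weak mixing is not equivalent to the condition that
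$c_A(\mathcal U,n)\to\infty$ for every $A\in\mathcal F$ and every non-trivial
open cover $\mathcal U$ with two members.
\item If $\mathcal F$ is countable, then some $\mathcal F$-scattering system is
not weakly mixing.
\end{enumerate}
\end{theorem}

The method comes from Xu's paper \cite{Xu}.  There, bounded complexity is
reduced to the statement that each orbit misses one of finitely many open sets
along a set of times, Ramsey's theorem is applied to the times, and examples
are made by gluing finitely supported points whose differences are under
control.  We use Ramsey's theorem to produce one set of times which is bad for
a given system but good for all weakly mixing systems.  If the given system is
transitive but neither weakly mixing nor topologically ergodic, then $\N$ is
covered by two thick sets, each of which misses the transfer times between some
pair of open sets.  Gluing all finite cliques of these two sets gives the
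required member of $\mathcal C$.  In the topologically ergodic case the visit
times of a transitive point are used instead.  The example for
Theorem~\ref{thm:counterexample} falls under this last case.  It is generated
by the finite sums of a sequence growing just fast enough for their differences
to stay apart, and just slowly enough for these differences to have bounded
gaps.

\section{A strongly scattering system which is not extremely scattering}

Define
\[
 q_0=2,\qquad q_{j+1}=3q_j+(-1)^j,\qquad s_k=\sum_{j<k}q_j.
\]
The recursion is a variant of the one for the heights in Chacon's
transformation \cite{Chacon}.  Since $q_{k+1}-2s_{k+1}=q_k-2s_k+(-1)^k$, we
have
\begin{equation}\label{eq:gap}
 q_k-2s_k\in\{2,3\}\qquad(k\geq0).
\end{equation}
Let $B_k$ be the set of all sums $\sum_{j\in J}q_j$ over finite, possibly
empty, sets $J\subset\{k,k+1,\ldots\}$, and put $D_k=B_k-B_k$.  Thus $D_k$
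consists of the finite sums $\sum_{j\geq k}\varepsilon_jq_j$ with
$\varepsilon_j\in\{-1,0,1\}$.  For $n\geq k$, let $D_{k,n}$ be the set of those
sums in which $\varepsilon_j=0$ for $j\geq n$.  Then
\begin{equation}\label{eq:splitting}
 D_k=\bigcup_{n\geq k}D_{k,n},\qquad D_{k,n}+D_n=D_k.
\end{equation}

\begin{lemma}\label{lem:differences}
Let $k\geq0$.
\begin{enumerate}
\item The set $D_k$ is unbounded in both directions, and its consecutive
elements differ by $2s_k+2$ or $2s_k+3$.
\item The set $(D_k-D_k)\cap\N$ is thick.
\end{enumerate}
\end{lemma}

\begin{proof}
The extreme elements of $D_{k,n}$ are $\pm(s_n-s_k)$, and
\[
 D_{k,n+1}=(D_{k,n}-q_n)\cup D_{k,n}\cup(D_{k,n}+q_n).
\]
The least element of each of the last two copies exceeds the greatest element
of the preceding copy by
\[
 q_n-2(s_n-s_k)\in\{2s_k+2,2s_k+3\},
\]
by \eqref{eq:gap}.  Induction from $D_{k,k}=\{0\}$ proves (1).

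For even $j$, the consecutive integers
\[
 q_j-(-q_j)=2q_j,\qquad q_{j+1}-q_j=2q_j+1
\]
both belong to $D_{j,j+2}-D_{j,j+2}$.  Let $J$ consist of $L$ even indices
$j\geq k$.  Choosing one of these two numbers for each $j\in J$ and adding, we
find that $D_k-D_k$ contains $2\sum_{j\in J}q_j+i$ for $0\leq i\leq L$.  This
proves (2).
\end{proof}

\begin{lemma}\label{lem:ip}
For every $k\geq0$ and $t\in\Z$ there are $p_1,p_2,\ldots\in\N$ such that
$\sum_{i\in I}p_i\in t+D_k$ for every nonempty finite $I\subset\N$.
\end{lemma}

\begin{proof}
Put $Q_0=\{0\}$.  We choose the $p_i$ so that, with
$Q_{i+1}=Q_i\cup(Q_i+p_{i+1})$, every $Q_i$ has a translate inside $D_k$ and
\begin{equation}\label{eq:ip-step}
 Q_i+p_{i+1}\subset t+D_k.
\end{equation}
Suppose that $Q_i+m\subset D_k$.  Then $Q_i+m\subset D_{k,n}$ for some $n$, and
\eqref{eq:splitting} gives $Q_i+m+D_n\subset D_k$.  By
Lemma~\ref{lem:differences}, the set $t+m+D_n$ has bounded gaps and so meets
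the thick set $(D_n-D_n)\cap\N$.  Let $p_{i+1}$ be a common element.  Since
$p_{i+1}\in t+m+D_n$, we have \eqref{eq:ip-step}.  Writing $p_{i+1}=d-d'$ with
$d,d'\in D_n$, we also have $Q_{i+1}+m+d'\subset D_k$, so the construction
continues.  A sum whose largest index is $i+1$ lies in $Q_i+p_{i+1}$, and the
lemma follows.
\end{proof}

All our subshifts lie in $\{0,1\}^{\Z}$, with $(\sigma x)_n=x_{n+1}$.  We write
$1_G$ for the indicator sequence of $G\subset\Z$, and $[1]$ for the set of
points of the subshift with $x_0=1$.

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
Let $\xi=1_{B_0}$, and let $X$ be the closure of $\{\sigma^n\xi:n\in\Z\}$.  We
have $B_0=G_k+B_k$, where $G_k\subset[0,s_k]$ is the set of subset sums of
$q_0,\ldots,q_{k-1}$.  Distinct elements of $B_k\subset D_k$ are more than
$2s_k$ apart, so
\[
 B_0\cap[b-s_k,b+s_k]=b+G_k\qquad(b\in B_k).
\]
Hence $\sigma^b\xi$ and $\xi$ agree on $[-s_k,s_k]$ for every $b\in B_k$.

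Let $U,V\subset X$ be nonempty and open, and choose $a,a'\in\Z$ with
$\sigma^a\xi\in U$ and $\sigma^{a'}\xi\in V$.  If $k$ is large, then
$\sigma^{a+b}\xi\in U$ and $\sigma^{a'+b'}\xi\in V$ for all $b,b'\in B_k$.
Therefore
\begin{equation}\label{eq:returns}
 (a'-a+D_k)\cap\Zp\subset N(U,V).
\end{equation}
By Lemma~\ref{lem:differences}(1), the system $(X,\sigma)$ is topologically
ergodic.

Next let $(Z,S)$ be an $E$-system, with invariant probability measure $\mu$ of
full support, and let $O,O'\subset Z$ be nonempty and open.  Choose
$s\in N(O,O')$ and put $W=O\cap S^{-s}O'$, so that $N(W,W)+s\subset N(O,O')$.
Take $p_1,p_2,\ldots$ from Lemma~\ref{lem:ip} with $t=a'-a-s$.  The sets
$S^{-(p_1+\cdots+p_i)}W$ all have measure $\mu(W)>0$, so two of them intersect.
Thus $N(W,W)$ contains a sum $n=p_{i+1}+\cdots+p_j$ with $i<j$.  By
\eqref{eq:returns},
\[
 n+s\in N(U,V)\cap N(O,O').
\]
So $X\times Z$ is transitive, and $(X,\sigma)$ is strongly scattering.

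Finally, $N([1],[1])\subset B_0-B_0=D_0$, and $D_0$ contains no two consecutive
integers by Lemma~\ref{lem:differences}(1).  It follows that
\[
 N([1],[1])\cap N([1],\sigma^{-1}[1])=\varnothing.
\]
Hence $X$ is not weakly mixing.  In other words, it is not weakly disjoint from
the topologically ergodic system $X$, and so it is not extremely scattering.
\end{proof}

\section{Constant names and cliques}

Let $(X,T)$ be a system and let $U_1,\ldots,U_r\subset X$.  We say that
$A\subset\Zp$ \emph{omits} $(U_1,\ldots,U_r)$ if for every $x\in X$ there is an
index $i$ such that $T^ax\notin U_i$ for all $a\in A$.  The next lemma isolates
the constant-name argument in the proof of the product theorem of \cite{Xu}.
Compactness arguments of this kind go back to \cite{BHM,HY}.

\begin{lemma}\label{lem:names}
Let $A\subset\Zp$ be infinite and let $r\geq2$.  The following are equivalent.
\begin{enumerate}
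\item Some non-trivial open cover with at most $r$ members has bounded
complexity along $A$.
\item There are nonempty open sets $U_1,\ldots,U_r$ such that $A$ is a finite
union of sets which omit $(U_1,\ldots,U_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (2), with $A=A_1\cup\cdots\cup A_s$.  Choose closed sets
$K_i\subset U_i$ with nonempty interiors and put $O_i=X\setminus K_i$.  For
each $x\in X$ there are indices $i_1,\ldots,i_s$ such that $T^ax\in O_{i_l}$
for all $l$ and all $a\in A_l$.  Since $T$ is onto, $\{O_1,\ldots,O_r\}$ is a
cover.  It is non-trivial, and its complexity along $A$ is at most $r^s$.

Assume (1).  Allowing repetitions, write the cover as $\{O_1,\ldots,O_r\}$, and
let $m$ bound its complexity along $A=\{a_1<a_2<\cdots\}$.  Consider the
$m$-tuples $(\omega^1,\ldots,\omega^m)$ of functions $A\to\{1,\ldots,r\}$ for
which
\[
 X=\bigcup_{l=1}^m\bigcap_{j=1}^nT^{-a_j}O_{\omega^l(a_j)}.
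\]
For each $n$ they form a nonempty closed subset of a compact product space, and
these subsets decrease with $n$.  Fix a tuple belonging to all of them.  Given
$x\in X$, some $l$ serves for infinitely many $n$, and then
$T^ax\in O_{\omega^l(a)}$ for all $a\in A$.  Partition $A$ according to the
value of $(\omega^1(a),\ldots,\omega^m(a))$.  There are finitely many cells,
and each omits $(U_1,\ldots,U_r)$ with $U_i=X\setminus\overline{O_i}$.
\end{proof}

We now exhibit the members of $\mathcal C$ that will be needed.

\begin{lemma}\label{lem:universal}
For every thick $P\subset\N$ there is an infinite $P$-clique $A(P)\subset\Zp$
which contains a translate of every finite $P$-clique.
\end{lemma}

\begin{proof}
List the nonempty finite $P$-cliques as $Q_1,Q_2,\ldots$, and start with
$Q=\{0\}$.  At step $i$, thickness gives $m$ with $m+Q_i-Q\subset P$.  Then
$m+Q_i$ lies to the right of $Q$, and we replace $Q$ by the $P$-clique
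$Q\cup(m+Q_i)$.  Let $A(P)$ be the union of the sets so obtained.
\end{proof}

\begin{lemma}\label{lem:members}
The following sets belong to $\mathcal C$.
\begin{enumerate}
\item The set $q\Zp$, for any $q\in\N$.
\item The set $A(P_1)\cup A(P_2)$, where $P_1,P_2$ are thick and
$P_1\cup P_2=\N$.
\item The set $\{n\in\Zp:T^nx\in U\}$, where $x$ has dense forward orbit in a
system $(X,T)$, the set $U$ is nonempty and open, and $N(W,W)$ is syndetic for
all nonempty open $W\subset U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a thick set $P\subset\N$.  Note that translates and subsets of $P$-cliques
are $P$-cliques.

(1) Infinitely many elements of $A(P)$ lie in one residue class modulo $q$.  A
translate of the set of these elements is a $P$-clique in $q\Zp$.

(2) Give each pair $a<b$ in $A(P)$ a color $i\in\{1,2\}$ with $b-a\in P_i$.  By
Ramsey's theorem, some infinite $B\subset A(P)$ is a $P_i$-clique for one value
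of $i$.  Every finite subset of $B$ has a translate in $A(P_i)$, and that
translate is a $P$-clique.

(3) Suppose that $Q\subset\Zp$ is a finite $P$-clique with $0\in Q$ and
\[
 W=\bigcap_{a\in Q}T^{-a}U\neq\varnothing.
\]
This holds for $Q=\{0\}$.  The set of $n\in\N$ with $n+Q-Q\subset P$ is thick,
so it contains some $n\in N(W,W)$.  Then $Q\cup(n+Q)$ has the same properties
as $Q$ and twice as many elements.  Hence $Q$ can be taken arbitrarily large.
If $T^mx\in W$, then $m+Q$ is a $P$-clique inside the given set.
\end{proof}

A subshift $X$ is \emph{hereditary} if $1_G\in X$ and $G'\subset G$ imply
$1_{G'}\in X$.  Let $U_1,\ldots,U_r$ be nonempty open subsets of such an $X$.
There are $\ell\in\N$ and sets $G_i\subset[-\ell,\ell]$, with $1_{G_i}\in X$,
such that $U_i$ contains every point of $X$ which agrees with $1_{G_i}$ on
$[-\ell,\ell]$.  We call the $G_i$ \emph{patterns of radius $\ell$} for the
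$U_i$.  If $n_1,\ldots,n_r$ are pairwise more than $2\ell$ apart, then
\begin{equation}\label{eq:patterns}
 z=1_{\bigcup_i(n_i+G_i)}\in X
 \quad\Longrightarrow\quad
 \sigma^{n_i}z\in U_i\quad(1\leq i\leq r).
\end{equation}
An example is the spacing shift of Lau and Zame \cite{LZ},
\[
 \Sigma_P=\{1_G:G\subset\Z\text{ is a $P$-clique}\}.
\]

\begin{lemma}\label{lem:spacing}
Let $P\subset\N$ be thick and let $r\geq2$.  Then $\Sigma_P$ is weakly mixing.
If an infinite set $A\subset\Zp$ is a finite union of sets containing no
$P$-clique of size $r$, then some non-trivial open cover of $\Sigma_P$ with at
most $r$ members has bounded complexity along $A$.
\end{lemma}

\begin{proof}
The first statement is from \cite{LZ}.  To recall the proof, take patterns of a
common radius $\ell$ for $U,V,U',V'$.  If $[n-2\ell,n+2\ell]\subset P$, then
\eqref{eq:patterns} gives $n\in N(U,V)\cap N(U',V')$.

Choose distinct $p_1,\ldots,p_r\in P$ and let
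\[
 U_i=\{x\in\Sigma_P:x_0=x_{p_i}=1,\ x_{p_j}=0\text{ for }j\neq i\}.
\]
These are pairwise disjoint nonempty open subsets of $[1]$.  If
$\sigma^{a_i}x\in U_i$ for all $i$, then $\{a_1,\ldots,a_r\}$ is a $P$-clique
of size $r$.  So a set without such cliques omits $(U_1,\ldots,U_r)$, and
Lemma~\ref{lem:names} applies.
\end{proof}

\section{Proof of the characterization theorem}

We use Furstenberg's theorem that, in a weakly mixing system, every finite
intersection of sets $N(U,V)$ with $U,V$ nonempty and open is thick
\cite[Proposition~II.3 and its proof]{Furstenberg}.  Weakly mixing systems are
known to have large independence sets \cite{HLY}.  The point of the next lemma
is that independence can be guaranteed by a condition on pairs of times.

\begin{lemma}\label{lem:independence}
Let $(X,T)$ be weakly mixing and let $U_1,\ldots,U_r$ be nonempty open sets.
There is a thick set $P\subset\N$ such that
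\begin{equation}\label{eq:independence}
 \bigcap_{a\in Q}T^{-a}U_{\omega(a)}\neq\varnothing
\end{equation}
for every nonempty finite $P$-clique $Q\subset\Zp$ and every
$\omega\colon Q\to\{1,\ldots,r\}$.
\end{lemma}

\begin{proof}
We choose intervals $I_1,I_2,\ldots$, where $I_j$ has $j$ elements and largest
element $M_j$.  Put $M_0=0$.  Given $M_j$, let $\mathcal W_j$ be the finite
family of all nonempty sets of the form \eqref{eq:independence}, with $Q$ an
arbitrary nonempty subset of $[0,M_j]$.  By Furstenberg's theorem we may choose
\[
 I_{j+1}\subset(M_j,\infty)\cap\bigcap_{W,W'\in\mathcal W_j}N(W,W').
\]
Then $P=\bigcup_jI_j$ is thick, and $M_j\geq j$ for all $j$.

As $T$ is onto, it is enough to treat cliques with $\min Q=0$.  We prove
\eqref{eq:independence} for such cliques $Q\subset[0,M_j]$ by induction on $j$.
The case $j=0$ is trivial.  Let $Q\subset[0,M_{j+1}]$, and put
\[
 Q'=Q\cap[0,M_j],\qquad Q''=Q\setminus Q'.
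\]
We may assume that $Q''\neq\varnothing$.  The nonzero elements of $Q$ lie in
$P$, so $Q''\subset I_{j+1}$.  With $n=\min Q''$, the clique $Q''-n$ is
therefore contained in $[0,j]\subset[0,M_j]$.  By the induction hypothesis,
\[
 W=\bigcap_{a\in Q'}T^{-a}U_{\omega(a)}
 \quad\text{and}\quad
 W'=\bigcap_{a\in Q''}T^{-(a-n)}U_{\omega(a)}
\]
are nonempty, and so belong to $\mathcal W_j$.  Since $n\in I_{j+1}$, the set
$W\cap T^{-n}W'$ is nonempty.  This is the set in \eqref{eq:independence}.
\end{proof}

For a nonempty open set $U$, put $D(U)=N(U,U)\cup(-N(U,U))$.  Then
$0\in D(U)$, and $b-a\in D(U)$ whenever $T^ay,T^by\in U$ for some $y\in X$.  In
a transitive system every $N(U,V)$ is infinite, since it contains
$m+N(U,T^{-m}V)$ for each $m\in\Zp$.  The following lemma is a two-sided form
of Petersen's criterion \cite{Petersen}.

\begin{lemma}\label{lem:obstruction}
If $(X,T)$ is transitive but not weakly mixing, then there are a nonempty open
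set $U$ and $t\in\N$ such that $D(U)\cap(D(U)+t)=\varnothing$.
\end{lemma}

\begin{proof}
Choose nonempty open sets with $N(U_1,V_1)\cap N(U_2,V_2)=\varnothing$.  Using
transitivity twice, find $k,l\in\Zp$ such that
\[
 U_0=U_1\cap T^{-k}V_1\cap T^{-l}U_2\neq\varnothing,
\]
and put $V_0=T^{-(k+l)}V_2$.  Then $N(U_0,U_0)+k\subset N(U_1,V_1)$ and
$N(U_0,V_0)+k\subset N(U_2,V_2)$.  Hence $N(U_0,U_0)$ and $N(U_0,V_0)$ are
disjoint.

Take $t\in N(U_0,V_0)$.  It is nonzero because $0\in N(U_0,U_0)$.  For
$W=U_0\cap T^{-t}V_0$ we have
\[
 N(W,W)\subset N(U_0,U_0),\qquad N(W,W)+t\subset N(U_0,V_0).
\]
So no two elements of $N(W,W)$ differ by $t$.

Now choose $f\in N(W,W)$ with $f\geq t$ and put $U=W\cap T^{-f}W$.  Then
$D(U)+f\subset D(W)$.  Suppose that $n,n+t\in D(U)$.  Replacing $n$ by $-n-t$
if necessary, we may assume that $n\geq-t$.  Then $n+f$ and $n+f+t$ are
nonnegative elements of $D(W)$, so both lie in $N(W,W)$.  This is a
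contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1), and suppose that some non-trivial cover has bounded complexity
along some $A\in\mathcal C$.  By Lemma~\ref{lem:names}, we can write
$A=A_1\cup\cdots\cup A_s$, where each $A_l$ omits a fixed tuple
$(U_1,\ldots,U_r)$ of nonempty open sets.  Let $P$ be given by
Lemma~\ref{lem:independence}.  The set $A$ contains a $P$-clique of size $rs$,
so some $A_l$ contains a $P$-clique $\{b_1,\ldots,b_r\}$ of size $r$.  By
\eqref{eq:independence}, some $x$ satisfies $T^{b_i}x\in U_i$ for all $i$.
This contradicts the choice of $A_l$, and (2) follows.  Clearly (2) implies (3).

Now suppose that $(X,T)$ is not weakly mixing.  To show that (3) fails, it
suffices by Lemma~\ref{lem:names} to find $A\in\mathcal C$ which is a finite
union of sets omitting one pair or triple of nonempty open sets.

Suppose first that $(X,T)$ is not transitive, say $N(U,V)=\varnothing$.  If
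also $N(V,U)=\varnothing$, then $\Zp$ omits $(U,V)$.  Otherwise take
$n\in N(V,U)$, necessarily positive, and put $W=V\cap T^{-n}U$.  A point of $W$
is in $U$ at time $n$, so it is not in $V$ at any time $m\geq n$.  Thus
$D(W)\subset(-n,n)$.  For $a,b\in2n\Zp$ we have $|b+n-a|\geq n$, and so
$2n\Zp$ omits $(W,T^{-n}W)$.  In both cases Lemma~\ref{lem:members}(1) finishes
the argument.

We may therefore assume that $(X,T)$ is transitive.  Let $U$ and $t$ be as in
Lemma~\ref{lem:obstruction}.  There are two cases.

\emph{Case 1: $N(W,W)$ is syndetic for every nonempty open $W\subset U$.}
Take a point $x$ with dense forward orbit and put $A=\{n\in\Zp:T^nx\in U\}$.
Then $A\in\mathcal C$ by Lemma~\ref{lem:members}(3).  For $a,b\in A$ we have
$b-a\in D(U)$, hence $b+t-a\notin D(U)$.  So no $y\in X$ satisfies both
$T^ay\in U$ and $T^by\in T^{-t}U$.  Thus $A$ omits $(U,T^{-t}U)$.

\emph{Case 2: $N(W,W)$ is not syndetic for some nonempty open $W\subset U$.}
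Write $D=D(W)$, so that $D\cap(D+t)=\varnothing$, and put
\[
 P_1=\{n\in\N:n\notin D\},\qquad
 P_2=\{n\in\N:n-t\notin D\text{ and }n+t\notin D\}.
\]
Both sets are thick, because $D$ misses arbitrarily long intervals of $\N$.  If
$n\in D$, then $n\pm t\notin D$, so $P_1\cup P_2=\N$.  By
Lemma~\ref{lem:members}(2),
\[
 A=A(P_1)\cup A(P_2)\in\mathcal C.
\]

The set $W$ has more than one point.  Otherwise that point would be periodic,
as $N(W,W)$ is infinite, and $N(W,W)$ would be syndetic.  Choose disjoint
nonempty open sets $W_1,W_2\subset W$ and put $W_3=T^{-t}W$.

If $T^ay\in W_1$ and $T^by\in W_2$, then $a\neq b$ and $|b-a|\in D$.  Hence the
$P_1$-clique $A(P_1)$ omits $(W_1,W_2)$.  If $T^ay\in W_1$ and $T^by\in W_3$,
then $b-a+t\in D$.  Here $a\neq b$, since $0\in D$ forces $t\notin D$.  By the
symmetry of $D$, one of the numbers $|b-a|\pm t$ lies in $D$, so
$|b-a|\notin P_2$.  Hence $A(P_2)$ omits $(W_1,W_3)$.  Both parts of $A$
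therefore omit $(W_1,W_2,W_3)$.  This completes the proof that (3) implies (1).

For the last assertion, we have shown that weakly mixing systems are
$A$-scattering when $A\in\mathcal C$.  If $A$ is infinite and
$A\notin\mathcal C$, then there are a thick $P$ and $r\geq2$ such that $A$
contains no $P$-clique of size $r$.  By Lemma~\ref{lem:spacing}, the system
$\Sigma_P$ is weakly mixing and is not $A$-scattering.
\end{proof}

\section{Two-member covers and countable families}

Call a set of integers \emph{separated} if no two of its elements differ by
$1$.  Both parts of Theorem~\ref{thm:sharp} come from one construction, in
which finite blocks are glued while their differences are kept separated.

\begin{lemma}\label{lem:gluing}
Let $F,H_1,\ldots,H_m$ be nonempty finite subsets of $\Z$ such that
\[
 E=(F-F)\cup\bigcup_{i=1}^m(H_i-H_i)
\]
is separated.  Then there is a finite set $F'\supset F$ which contains a
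translate of each $H_i$ and for which $F'-F'$ is separated.
\end{lemma}

\begin{proof}
The set $H_1-F$ is separated.  Indeed, if $(h-f)-(h'-f')=1$, then the elements
$h-h'$ and $f-f'$ of $E$ differ by $1$.  For large $n$ it follows that
\[
 E\cup(n+H_1-F)\cup(F-H_1-n)
\]
is separated.  So the hypothesis holds for the sets
$F\cup(n+H_1),H_2,\ldots,H_m$, and we conclude by induction on $m$.
\end{proof}

We also need the Hales--Jewett theorem \cite{HJ}.  A \emph{line} in
$\{1,\ldots,r\}^N$ is a tuple of points $(v_1,\ldots,v_r)$ such that $v_i$
equals $i$ on a fixed nonempty set of coordinates and the $v_i$ agree on the
other coordinates.  The theorem says that, given $r$ and $c$, there is $N$ such
that every coloring of $\{1,\ldots,r\}^N$ with $c$ colors has a monochromatic
line.  Observe that two distinct points lie on at most one line.

\begin{proposition}\label{prop:example}
Let $\mathcal F$ be a countable, possibly empty, family of infinite subsets of
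$\Zp$.  There is a subshift $X$ which is not weakly mixing and has the
following properties.
\begin{enumerate}
\item For all nonempty open $U,V\subset X$, there are $q\in\N$ and a thick
$P\subset\N$ such that $P\cap q\Z\subset N(U,V)$.
\item $X$ is $\mathcal F$-scattering.
\end{enumerate}
\end{proposition}

\begin{proof}
We build finite sets $F_0=\{0\}\subset F_1\subset\cdots$ such that each
$E_j=F_j-F_j$ is separated.  There are countably many tasks, of two kinds:
\[
 (k,t,L)\qquad\text{and}\qquad(k,A,\ell,c,t_1,\ldots,t_r),
\]
where $k\in\Zp$, $A\in\mathcal F$, $L,\ell,c\in\N$, $r\geq2$, and $t,t_i\in\Z$.
Arrange them in a sequence, indexed by $j\geq0$, in which each task occurs
infinitely often.  If the $j$th task has $k>j$, put $F_{j+1}=F_j$.  Otherwise
we specify finitely many blocks $H$ such that the union of $E_j$ and all the
sets $H-H$ is separated.  Lemma~\ref{lem:gluing} then provides
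$F_{j+1}\supset F_j$ containing a translate of each block.

For a task $(k,t,L)$, put $q(k)=2\diam F_k+2$.  The blocks are
\begin{equation}\label{eq:first-blocks}
 F_k\cup(F_k+M+t+iq(k))\qquad(0\leq i\leq L),
\end{equation}
where $M$ is a large positive multiple of $q(k)$.  Apart from
$E_k\subset E_j$, their differences are the elements of
$\pm(M+t+iq(k)+E_k)$.  These copies of $E_k$ are at distance at least $2$ from
one another and, for large $M$, from $E_j$.

For a task $(k,A,\ell,c,t_1,\ldots,t_r)$, take $N$ from the Hales--Jewett
theorem for $r$ and $c$, and put $d=\ell+\diam F_j+2\max_i|t_i|$.  Choose
elements $a_v\in A$, for $v\in\{1,\ldots,r\}^N$, so that the numbers
\[
 0\quad\text{and}\quad a_v-a_w\quad(v\neq w)
\]
are at mutual distance at least $2d+2$.  It suffices to choose the $a_v$ one at
a time, each larger than three times the previous one plus $2d+2$.  The blocks
are
\begin{equation}\label{eq:second-blocks}
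 \bigcup_{i=1}^r(a_{v_i}+t_i+F_k),
\end{equation}
one for each line $(v_1,\ldots,v_r)$.  Apart from $E_k$, their differences form
the sets $a_{v_i}-a_{v_{i'}}+t_i-t_{i'}+E_k$ with $i\neq i'$.  Each of these
lies within distance $d$ of $a_{v_i}-a_{v_{i'}}$, and $E_j\subset[-d,d]$.  Two
distinct points lie on at most one line, so each number $a_v-a_w$ carries at
most one copy of $E_k$.  The union of all these sets is therefore separated.

Let $X$ consist of the sequences $1_G$ such that every finite subset of $G$ has
a translate in some $F_j$.  This is a hereditary subshift.  The set
$N([1],[1])\subset\bigcup_jE_j$ is separated, so it is disjoint from
$N([1],\sigma^{-1}[1])$.  Hence $X$ is not weakly mixing.

To prove (1), take patterns $G,G'$ of radius $\ell$ for $U,V$.  There are
$k,b,b'$ with $G\subset b+F_k$ and $G'\subset b'+F_k$.  Given $L$, consider a
step at which the task $(k,b'-b,L)$ was carried out.  If $n=M+iq(k)$ with
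$0\leq i\leq L$, then $G\cup(n+G')$ lies in a translate of the block
\eqref{eq:first-blocks}.  By \eqref{eq:patterns}, we get $n\in N(U,V)$ provided
that $n>2\ell$.  So (1) holds with $q=q(k)$, where $P$ is the union over $L$ of
the intervals $[M,M+Lq(k)]$, with the integers up to $2\ell$ removed.

Suppose that (2) fails.  By Lemma~\ref{lem:names}, some $A\in\mathcal F$ is a
union of sets $A_1,\ldots,A_c$ which omit a tuple $(U_1,\ldots,U_r)$ of
nonempty open sets.  Take patterns $G_i$ of radius $\ell$ for the $U_i$, with
$G_i\subset t_i+F_k$.  Consider a step at which the task
$(k,A,\ell,c,t_1,\ldots,t_r)$ was carried out, and color $v$ by an index $l$
with $a_v\in A_l$.  There is a line $(v_1,\ldots,v_r)$ of a single color $l$.
The set $\bigcup_i(a_{v_i}+G_i)$ lies in the block \eqref{eq:second-blocks}, so
its indicator sequence $z$ belongs to $X$.  By \eqref{eq:patterns},
$\sigma^{a_{v_i}}z\in U_i$ for all $i$.  Thus $A_l$ does not omit
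$(U_1,\ldots,U_r)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Part (2) is contained in Proposition~\ref{prop:example}.  For part (1), suppose
that the stated condition is equivalent to weak mixing.  Let $X$ be the
subshift given by Proposition~\ref{prop:example} for the empty family.  It is
not weakly mixing, so by Lemma~\ref{lem:names} some $A\in\mathcal F$ is a
finite union of sets which omit a pair $(U,V)$ of nonempty open subsets of $X$.
Choose $q$ and a thick $P$ with $P\cap q\Z\subset N(U,V)$.  After subdividing,
we may assume that each of these finitely many sets lies in one residue class
modulo $q$.

If one of them contained $a<b$ with $b-a\in P$, then $b-a\in N(U,V)$, and some
$y\in X$ would satisfy $\sigma^ay\in U$ and $\sigma^by\in V$.  So none of them
contains a $P$-clique of size $2$.  By Lemma~\ref{lem:spacing}, the weakly
mixing system $\Sigma_P$ has a non-trivial cover with two members and bounded
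complexity along $A$.  This contradicts the assumed equivalence.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:members}(3), the family $\mathcal C$ contains the set $B_0$
of Section~2, which has only $2^k$ elements in $[0,s_k]$ although $s_k$ grows
like $3^k$.  The subshift of Theorem~\ref{thm:counterexample} is scattering
along every set of positive upper Banach density, by the characterization of
strong scattering in \cite{HY}.  It is not $B_0$-scattering, because $B_0$
omits $([1],\sigma^{-1}[1])$.  So sets of density zero are needed to detect
weak mixing even among topologically ergodic systems.
\end{remark}

\end{document}
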